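\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\holes}{(\triangleright_k\cup\triangleleft_k)}
\newcommand{\Hreg}{H_{a,b}\setminus\holes}
\newcommand{\HMreg}{H^-_{a,b}\setminus\holes}
\newcommand{\Vreg}{V_{a,b}\setminus\triangleright_k}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Three Interactions of Holes from One Projection]
{Three Interactions of Holes from One Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place two triangular holes of side length two, pointing toward each other, on
the horizontal axis of a large hexagon that is tiled by unit rhombi. Gilmore
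determined the asymptotic interaction of these holes in three settings: the
whole hexagon; its left half, with a free boundary; and its lower half, with a
fixed zig-zag boundary. A short, self-contained proof of all three results is
given, for every aspect ratio. Each ratio of tiling numbers is expressed through
the same orthogonal projection, whose limit follows from two elementary
inequalities. No Pfaffian, product formula or hypergeometric identity is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

In 1963 Fisher and Stephenson~\cite{FS} asked how the number of dimer coverings
of the square lattice changes as two holes move apart. On the hexagonal lattice,
where dimer coverings are rhombus tilings, Kenyon~\cite{Ken} computed the
correlations of holes that are themselves dimers. Ciucu found that triangular
holes behave like charges in two dimensional electrostatics. He proved this for
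symmetric arrangements~\cite{Ciu05} and for holes of even side under periodic
boundary conditions~\cite{Ciu09}, and conjectured it in general~\cite{Ciu08}.

Ciucu and Krattenthaler~\cite{CK} extended the analogy to a hole that points
away from a free boundary. Gilmore~\cite{Gil} then treated a hole that points
toward a free boundary, together with a pair of facing holes in the bulk and on
a zig-zag boundary. His proof reduces Pfaffians to determinants, verifies four
explicit $LU$-decompositions with the help of Zeilberger's algorithm, and
transforms the resulting sums as very well-poised $_7F_6$ series. The same
method handles larger families of collinear holes~\cite{Gil2}. For the whole
hexagon one could also start from formulas for the inverse Kasteleyn
matrix~\cite{Gil3,Pet}, and Byun~\cite{Byun} has recently converted free
boundary counts into determinants. In these approaches the asymptotic analysis
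of a large determinant or of an explicit kernel is still required.

The present paper proves Gilmore's three theorems without computing any of the
tiling numbers. Their ratios are inner products of projections onto one space of
trigonometric polynomials. As the hexagon grows, this projection tends to
multiplication by the indicator function of an interval, so each interaction is
an elementary integral. The explicit finite sums in~\cite[Section 3]{Gil} are
neither used nor reproved.

Several of the underlying ideas come from earlier work. The lattice paths are
those of~\cite{CK,Gil}, and the splitting into even and odd functions is a
linear counterpart of Ciucu's factorisation theorem~\cite{Ciu97}. Finding the
limit of a spectral projection from the limit of its operator is a method of
Borodin and Olshanski~\cite{BO}, applied to hexagons in~\cite{Gor,BGR}. Here it
is made to work for functions that are not square integrable.
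Lemma~\ref{lem:Free} is a finite version of the reflection relations for free
boundary states in~\cite{BBNV}, and amounts to a row expansion of the Pfaffian
of Okada and Stembridge~\cite{Oka,Ste}. None of these results is assumed. The
only enumerative theorem quoted is that of Lindstr\"om, Gessel and Viennot.

Section~\ref{sec:SetUp} defines the three interactions and states the theorems.
Section~\ref{sec:Exact} introduces the projection and states exact formulas for
finite hexagons. These are proved by translating tilings into paths in
Section~\ref{sec:Paths} and evaluating ratios of determinants in
Section~\ref{sec:Eval}. The limits are taken in Section~\ref{sec:Asym}.

\section{Set-Up and Results}\label{sec:SetUp}

Draw the unit triangular lattice with one family of lines vertical. Let
$H_{a,b}$ be a lattice hexagon with two vertical sides of length $b$ and four
other sides of length $a$, and let $l$ be its vertical axis. Horizontal
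\emph{lattice distance} is measured in units of $\sqrt3/2$.

For $k\ge2$ let $\triangleright_k$ be the right-pointing triangle of side two
whose vertical side is centred on the horizontal axis, at lattice distance $k$
to the left of $l$. Let $\triangleleft_k$ be its mirror image in $l$. These are
lattice triangles when $a+b+k$ is even, which is assumed throughout. Write
$M(R)$ for the number of rhombus tilings of a region $R$.

Fix $\xi>0$. In every limit $a\to\infty$ below, $k$ is fixed and $b/a\to\xi$;
the parity of $b$ is not restricted. The interaction of the holes in the bulk is
\[
\omega_H(k;\xi)=\lim_{a\to\infty}\frac{M(\Hreg)}{M(H_{a,b})}.
\]

\begin{thm}[Gilmore]\label{thm:H}
As $k\to\infty$,
\[
\omega_H(k;\xi)\sim
\left(\frac1{2\pi k}\left(\frac{\xi+1}2\right)^{2k-2}\right)^2.
\]
\end{thm}

Let $V_{a,b}$ be the part of $H_{a,b}$ to the left of $l$. Here $l$ is a free
boundary, meaning that rhombi may extend halfway across it. Put
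\[
\omega_V(k;\xi)=\lim_{a\to\infty}\frac{M(\Vreg)}{M(V_{a,b})}.
\]

\begin{thm}[Gilmore]\label{thm:V}
As $k\to\infty$,
\[
\omega_V(k;\xi)\sim
\frac{\sqrt{\xi(\xi+2)}}{2\pi k}\left(\frac{\xi+1}2\right)^{2k-2}.
\]
\end{thm}

Finally, take the zig-zag lattice line whose vertices lie alternately on the
horizontal axis and half a unit beneath it, and let $H^-_{a,b}$ be the part of
$H_{a,b}$ below this line. Put
\[
\omega_{H^-}(k;\xi)=\lim_{a\to\infty}\frac{M(\HMreg)}{M(H^-_{a,b})}.
\]

\begin{thm}[Gilmore]\label{thm:HM}
As $k\to\infty$, $\omega_{H^-}(k;\xi)\sim\omega_V(k;\xi)$.
\end{thm}

These are Theorems 2.1--2.3 in the January 2015 version of~\cite{Gil}. All three
follow from the next proposition. Define $\alpha\in(0,\pi/2)$ by
\begin{equation}\label{eq:alpha}
\cos\alpha=\frac1{\xi+1},\qquad\text{so that}\qquad
\tan\alpha=\sqrt{\xi(\xi+2)}.
\end{equation}

\begin{prop}\label{prop:Int}
For every $k\ge2$ the three limits exist, and $\omega_H=I_+I_-$ and
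$\omega_V=\omega_{H^-}=I_-$, where
\[
I_+=\frac1\pi\int_0^\alpha(2\cos\theta)^{2-2k}\,d\theta,\qquad
I_-=\frac1\pi\int_0^\alpha\tan^2\theta\,(2\cos\theta)^{2-2k}\,d\theta.
\]
\end{prop}

\section{Some Exact Enumeration Formulas}\label{sec:Exact}

For $-\pi/2<\theta<\pi/2$ write
\[
z=e^{i\theta},\qquad c=\frac{z+z^{-1}}2=\cos\theta,\qquad
s=\frac{z-z^{-1}}2=i\sin\theta,
\]
and set
\[
\ip fg=\frac1\pi\int_{-\pi/2}^{\pi/2}f\,\overline g\,d\theta.
\]
All vector spaces below are real and consist of functions with
$f(-\theta)=\overline{f(\theta)}$, so this pairing is real and symmetric. The
square integrable such functions form a Hilbert space $L^2$. The powers $z^y$,
with $y$ ranging over the integers of either fixed parity, are an orthonormal
basis of $L^2$.

Let $N=a+b-1$, and let $\F$ be the space of homogeneous polynomials of degree
$N$ in $c$ and $s$, or equivalently in $z$ and $z^{-1}$. It has the orthonormal
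basis $z^{-N},z^{2-N},\dots,z^N$ and the basis $c^ns^{N-n}$, $0\le n\le N$. Let
$\E=\E_{a,b}$ be the subspace of polynomials divisible by $c^a$. It has
dimension $b$, and two of its bases are
\[
c^ns^{N-n}\quad(a\le n\le N)\qquad\text{and}\qquad
u_y=(2c)^az^y\quad(y\in Y),
\]
where $Y=\{1-b,3-b,\dots,b-1\}$.

Whenever $c^af\in L^2$, define $Pf\in\E$ by
\[
\ip{Pf}u=\ip fu\qquad\text{for all }u\in\E.
\]
On $L^2$ this is the orthogonal projection onto $\E$. Since $\E$ is invariant
under $\theta\mapsto-\theta$, the map $P$ sends even functions to even functions
and odd functions to odd functions.

The holes are represented by the functions
\[
g_{\pm1}=(2c)^{-k}z^{\pm1},\qquad f_\pm=\frac{g_1\pm g_{-1}}{\sqrt2}.
\]
Thus $f_+=(2c)^{1-k}/\sqrt2$ is even, and $f_-=i\tan\theta\cdot f_+$ is odd.

\begin{thm}\label{thm:Exact}
Suppose that $2\le k<a$ and $b\ge2$. Then
\begin{align}
\frac{M(\Hreg)}{M(H_{a,b})}&=\|Pf_+\|^2\,\|Pf_-\|^2,\label{eq:H}\\
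\frac{M(\HMreg)}{M(H^-_{a,b})}&=\|Pf_-\|^2,\label{eq:HM}\\
\frac{M(\Vreg)}{M(V_{a,b})}&=
\begin{cases}
\ip{Pf_+}{P(f_+\tan^2\theta)},&b\text{ even},\\
\|Pf_-\|^2,&b\text{ odd}.
\end{cases}\label{eq:V}
\end{align}
\end{thm}

\begin{rmk}
For odd $b$ the ratios in~\eqref{eq:HM} and~\eqref{eq:V} are therefore equal
before any limit is taken. When $a=b=3$ and $k=2$ they are $1/14$ and $8/112$.
\end{rmk}

\section{Non-intersecting Lattice Paths}\label{sec:Paths}

Label a vertical unit edge by $(t,y)$, where $t$ is its signed lattice distance
from $l$ and $y$ is twice the height of its midpoint above the horizontal axis.
Following the rhombi that have vertical sides gives the usual bijection between
tilings and families of vertex-disjoint paths with steps
$(t,y)\to(t+1,y\pm1)$.

In $H_{a,b}$ the paths start at $(-a,y)$ and end at $(a,y)$, for $y\in Y$. The
hole $\triangleright_k$ adds the end points $(-k,\pm1)$, and $\triangleleft_k$
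adds the start points $(k,\pm1)$. Disjoint paths avoid the interiors of the
holes automatically, because a path through $(1-k,0)$ or $(k-1,0)$ would have to
pass through one of these points. In $V_{a,b}$ the end points $(a,y)$ are
replaced by arbitrary end points on $t=0$. In $H^-_{a,b}$ only the start and end
points with $y<0$ remain, and the paths are confined to $y<0$.

The Lindstr\"om--Gessel--Viennot theorem~\cite{Lin,GV} is the following. Take
$r$ start points and $r$ end points in a finite acyclic directed graph, and form
the $r\times r$ matrix of the numbers of paths between them. Its determinant
counts the families of $r$ vertex-disjoint paths joining the start points to the
end points, each weighted by the sign of the permutation it induces.

\emph{In each case above this sign is constant.} List the points on each
vertical line from bottom to top. Disjoint paths keep their vertical order.
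Hence the two paths that end at $(-k,\pm1)$ come from consecutive start points,
and the two that start at $(k,\pm1)$ go to consecutive end points. Moving a
consecutive pair past other entries of a list is an even permutation, so all
signs are $+1$ for the hexagon and for its left half. In the lower half, the
path that meets a hole is the topmost one, so only one permutation occurs.

Multiplication by $2c=z+z^{-1}$ performs one step. The numbers of paths from
$(-a,y)$ to $(0,y')$, to $(a,y')$ and to $(-k,\pm1)$ are therefore
\begin{equation}\label{eq:paths}
\ip{u_y}{z^{y'}},\qquad\ip{u_y}{u_{y'}}\qquad\text{and}\qquad
\ip{u_y}{g_{\pm1}}
\end{equation}
respectively. The last number also counts paths from $(k,\pm1)$ to $(a,y)$.
There are no paths from $(k,\pm1)$ to the points $(-k,\pm1)$.

For lists of functions $\mathbf v$ and $\mathbf h$, put
\[
D(\mathbf v)=\det\big(\ip{v_i}{v_j}\big),\qquad
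D(\mathbf v;\mathbf h)=\det\begin{pmatrix}
(\ip{v_i}{v_j})&(\ip{v_i}{h_j})\\ (\ip{h_i}{v_j})&0\end{pmatrix}.
\]
Let $\mathbf u=(u_y)_{y\in Y}$. Let $\mathbf u^-$ be the list of the functions
$u_y^-=(u_y-u_{-y})/\sqrt2$ for positive $y\in Y$; it is a basis of the odd part
of $\E$.

\begin{prop}\label{prop:Det}
The tilings of the hexagon and of its lower half are counted by
\begin{align*}
M(H_{a,b})&=D(\mathbf u),& M(\Hreg)&=|D(\mathbf u;g_{-1},g_1)|,\\
M(H^-_{a,b})&=D(\mathbf u^-),& M(\HMreg)&=|D(\mathbf u^-;f_-)|.
\end{align*}
\end{prop}

\begin{proof}
The first line follows from~\eqref{eq:paths} and the Lindstr\"om--Gessel--Viennot
theorem. So does the second, once the paths that touch $y=0$ are removed by the
reflection principle. Indeed, for $y,y'>0$ the numbers of paths below the axis
from $(-a,-y)$ to $(a,-y')$ and to $(-k,-1)$ are
\[
\ip{u_y}{u_{y'}-u_{-y'}}=\ip{u^-_y}{u^-_{y'}}\qquad\text{and}\qquad
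\ip{u_y}{g_1-g_{-1}}=\ip{u_y^-}{f_-}.\qedhere
\]
\end{proof}

For the free boundary, identify a function $h$ with the linear functional
$\ip\cdot h$, so that
$(h_1\wedge\dots\wedge h_r)(v_1,\dots,v_r)=\det(\ip{v_i}{h_j})$. Define
alternating forms on $\F$ by
\[
\Sigma_r=\sum_{y_1<\dots<y_r}z^{y_1}\wedge\dots\wedge z^{y_r},\qquad\Sigma_0=1,
\]
where each $y_j$ ranges over $\{-N,2-N,\dots,N\}$. Summing the
Lindstr\"om--Gessel--Viennot determinant over all sets of end points on $t=0$
gives the following.

\begin{prop}\label{prop:Wedge}
The tilings of the left half of the hexagon are counted by
\[
M(V_{a,b})=\Sigma_b(\mathbf u),\qquad
M(\Vreg)=(g_{-1}\wedge g_1\wedge\Sigma_{b-2})(\mathbf u).
\]
\end{prop}

\section{Evaluation of Determinants}\label{sec:Eval}

\begin{proof}[Proof of~\eqref{eq:H} and~\eqref{eq:HM}]
Write the matrix of $D(\mathbf v;\mathbf h)$ as
$\left(\begin{smallmatrix}G&B\\B^t&0\end{smallmatrix}\right)$. Taking the Schur
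complement gives $|D(\mathbf v;\mathbf h)|/D(\mathbf v)=\det(B^tG^{-1}B)$, and
$B^tG^{-1}B$ is the Gram matrix of the projections of the $h_j$ onto the span of
$\mathbf v$. By Proposition~\ref{prop:Det}, the ratio in~\eqref{eq:H} is thus
\[
D(Pg_{-1},Pg_1)=D(Pf_+,Pf_-)=\|Pf_+\|^2\,\|Pf_-\|^2,
\]
because $Pf_+$ is even and $Pf_-$ is odd. The projection of $f_-$ onto the odd
part of $\E$ is $Pf_-$, which gives~\eqref{eq:HM}.
\end{proof}

The free boundary needs one more observation. Let $\iota_w$ denote insertion of
$w$ as the first argument of an alternating form.

\begin{lem}\label{lem:Free}
If $v$ is a homogeneous polynomial of degree $N-1$ in $c$ and $s$, and $r\ge2$,
then
\[
\iota_{sv}\Sigma_r=-(cv)\wedge\Sigma_{r-2}.
\]
\end{lem}

\begin{proof}
By linearity assume $v=2z^y$. Then $sv=q-p$ and $cv=p+q$, where $p=z^{y-1}$ and
$q=z^{y+1}$ are consecutive basis vectors of $\F$. Sort the terms of $\Sigma_r$
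according to how many of $p,q$ they contain:
\[
\Sigma_r=A_r+(p+q)\wedge B_r+p\wedge q\wedge A_{r-2},
\]
where the $A$'s and $B$'s involve neither $p$ nor $q$. The operator
$\iota_{q-p}$ annihilates the first two summands and sends the third to
$-(p+q)\wedge A_{r-2}$. The same decomposition of $\Sigma_{r-2}$ shows that this
equals $-(p+q)\wedge\Sigma_{r-2}$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:V}]
Let $(f,\tilde f)=(f_+,f_-)$ if $b$ is even, and $(f,\tilde f)=(f_-,f_+)$ if $b$
is odd. The only monomial in $\E$ not divisible by $c^{a+1}$ is $c^as^{b-1}$,
and as a function of $\theta$ its parity is opposite to that of $Pf$. Hence
$Pf=cv$ with $v$ divisible by $c^a$, and so $sv\in\E$.

Now restrict all alternating forms to $\E$, where $cv$ and $f$ define the same
functional. Since $\dim\E=b$, the form $\tilde f\wedge\Sigma_b$ vanishes.
Applying $\iota_{sv}$ to it and using Lemma~\ref{lem:Free} gives
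\[
0=\ip{sv}{\tilde f}\,\Sigma_b+\tilde f\wedge f\wedge\Sigma_{b-2}.
\]
Moreover $g_{-1}\wedge g_1=f_+\wedge f_-=(-1)^bf\wedge\tilde f$ and
$sv=i\tan\theta\cdot Pf$. By Proposition~\ref{prop:Wedge}, the ratio
in~\eqref{eq:V} equals
\[
(-1)^b\ip{sv}{\tilde f}=(-1)^{b+1}\ip{Pf}{i\tan\theta\cdot\tilde f}.
\]
This is $\ip{Pf_+}{f_+\tan^2\theta}$ for even $b$ and $\ip{Pf_-}{f_-}$ for odd
$b$. In both cases the first argument lies in $\E$, so the second may be
replaced by its projection.
\end{proof}

\section{Asymptotic Analysis}\label{sec:Asym}

Let $\chi$ be the indicator function of $[-\alpha,\alpha]$, and put $m=a+b$. As
$a\to\infty$, the parity of $m$ is fixed and $a/m\to\cos\alpha$.

\begin{lem}\label{lem:Limit}
If $c^nf\in L^2$ for some $n\ge0$, then $\|Pf-\chi f\|\to0$ as $a\to\infty$.
\end{lem}

\begin{proof}
Consider the operator
\[
Lu=c\,(m^2+\partial_\theta^2)(cu).
\]
Since $m^2+\partial_\theta^2$ multiplies $z^y$ by $m^2-y^2$, the operator $L$ is
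symmetric on $\F$ and satisfies $\ip{Lu}u\le m^2\|cu\|^2$. Differentiating twice
and using $c^2-s^2=1$ gives, for $n+j=N$,
\[
L(c^ns^j)=n(n+1)\,c^ns^j-j(j-1)\,c^{n+2}s^{j-2}.
\]
So $L$ is triangular and preserves both $\F$ and $\E$. Its eigenvalues are the
numbers $n(n+1)$, with $a\le n\le N$ on $\E$ and with $0\le n<a$ on the
orthogonal complement $\E^\perp$ of $\E$ in $\F$. In particular,
\begin{equation}\label{eq:gap}
L\ge a^2\ \text{ on }\E,\qquad L\le a^2\ \text{ on }\E^\perp.
\end{equation}
Each half of~\eqref{eq:gap} yields one inequality, valid for every integer
$n\ge0$:
\begin{align}
\limsup_{a\to\infty}\|Pf\|&\le
\Big\|\Big(\frac{\cos\theta}{\cos\alpha}\Big)^{n}f\Big\|
&&\text{if }c^nf\in L^2,\label{eq:out}\\
\limsup_{a\to\infty}\|f-Pf\|&\le
\Big\|\Big(\frac{\sin\theta}{\sin\alpha}\Big)^{2n}f\Big\|
&&\text{if }f\in L^2.\label{eq:in}
\end{align}

To prove~\eqref{eq:out}, let $u\in\E_{a,b}$. Then
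$a^2\|u\|^2\le\ip{Lu}u\le m^2\|cu\|^2$, that is, $\|u\|\le(1+b/a)\|cu\|$. For
$a>n$, apply this bound to $c^{-j}u\in\E_{a-j,b}$ for $j=1,\dots,n$ to obtain
\[
\|c^{-n}u\|\le\Big(1+\frac b{a-n}\Big)^n\|u\|.
\]
Taking $u=Pf$ gives
\[
\|Pf\|^2=\ip{c^nf}{c^{-n}Pf}\le\Big(1+\frac b{a-n}\Big)^n\|c^nf\|\,\|Pf\|,
\]
and~\eqref{eq:out} follows because $1+b/(a-n)\to1/\cos\alpha$.

To prove~\eqref{eq:in}, note that both sides are Lipschitz functions of
$f\in L^2$. It therefore suffices to treat a fixed finite combination $f$ of
powers $z^y$ with $y\equiv N\pmod2$. Such an $f$ lies in $\F$ for large $a$. The
operator
\[
K=1-m^{-2}L=\sin^2\theta-m^{-2}\,c\,\partial_\theta^2\,c
\]
commutes with $P$ on $\F$, and $K\ge1-a^2/m^2$ on $\E^\perp$. Hence
\[
(1-a^2/m^2)^n\,\|f-Pf\|\le\|K^n(f-Pf)\|\le\|K^nf\|.
\]
As $a\to\infty$, $1-a^2/m^2\to\sin^2\alpha$ and $K^nf\to f\sin^{2n}\theta$ in
$L^2$. This proves~\eqref{eq:in}.

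Finally, apply~\eqref{eq:out} to $(1-\chi)f$ and~\eqref{eq:in} to $\chi f$. As
$n\to\infty$ both right-hand sides tend to zero, by dominated convergence. Thus
$P((1-\chi)f)\to0$ and $P(\chi f)\to\chi f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Int}]
Lemma~\ref{lem:Limit} applies to $f_+$, $f_-$ and $f_+\tan^2\theta$. It gives
\[
\|Pf_\pm\|^2\to\|\chi f_\pm\|^2=I_\pm,\qquad
\ip{Pf_+}{P(f_+\tan^2\theta)}\to\ip{\chi f_+}{\chi f_+\tan^2\theta}=I_-.
\]
Insert these limits into Theorem~\ref{thm:Exact}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:H}, \ref{thm:V} and~\ref{thm:HM}]
As $k\to\infty$, the part of $I_\pm$ outside any fixed neighbourhood of $\alpha$
is exponentially smaller than the rest. Within a small neighbourhood,
$\tan\theta$ is close to $\tan\alpha$. Since
\[
\frac d{d\theta}(2\cos\theta)^{2-2k}=(2k-2)\tan\theta\,(2\cos\theta)^{2-2k},
\]
it follows that
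\[
I_+\sim\frac{(2\cos\alpha)^{2-2k}}{2\pi k\tan\alpha},\qquad
I_-\sim\frac{(2\cos\alpha)^{2-2k}\tan\alpha}{2\pi k}.
\]
Proposition~\ref{prop:Int} and~\eqref{eq:alpha} now give the three theorems.
\end{proof}

\begin{rmk}
Gilmore observed that $\omega_V(k;1)$ is asymptotically three times the
interaction found in~\cite{CK} for a hole that points away from $l$, and left
this factor unexplained. The argument above accounts for it. Let $b$ be even and
reflect $\triangleright_k$ in its vertical side, so that $(-k,\pm1)$ become
start points. The number of tilings is then
$|\Sigma_{b+2}(h_-,h_+,\mathbf u)|$, where $h_\pm=(2c)^{2k}f_\pm\in\F$.

Take $v=(h_+-Ph_+)/c$ in Lemma~\ref{lem:Free}. Since $sv-h_-\in\E$ and
$cv\perp\E$, the ratio of this number to $M(V_{a,b})$ is $\|h_+-Ph_+\|^2$. By
Lemma~\ref{lem:Limit} the ratio tends to
\[
\frac1\pi\int_\alpha^{\pi/2}(2\cos\theta)^{2k+2}\,d\theta
\sim\frac{(2\cos\alpha)^{2k+2}}{2\pi k\tan\alpha}\qquad(k\to\infty).
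\]
For $\xi=1$ this is $1/(4\pi d)$ with $d=k\sqrt3/2$, which is Theorem~1
of~\cite{CK}. The two orientations of the hole are thus governed by an odd and
an even function respectively, and the factor three is $\tan^2(\pi/3)$.
\end{rmk}

\end{document}
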